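\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf\large #1}\par\nopagebreak\medskip\noindent}
\newcommand{\app}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\rem}[1]{\par\medskip\noindent{\bf Remark #1.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\bf\Large Efficiency of optimal goodness-of-fit tests\\[1mm] is monotone in the level and in the power}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\it Abstract}:
This paper answers the following question: how many more observations can be needed when the significance level is lowered or the required power is raised? For a simple null hypothesis in a Gaussian shift experiment we prove that the cost never exceeds the cost for the one-sided $z$-test, whatever the class of alternatives and the dimension. The bound is exact and non-asymptotic, and it follows from an inequality between whole power functions. It carries over to independent observations, uniformly over all classes of alternatives with densities close to the null one and over all small levels. Consequently, every Pitman efficiency function that is attainable at some level can be matched at each smaller level, and the best Pitman efficiency against a class of alternatives increases to the best intermediate efficiency. For arbitrary composite null hypotheses we prove a nearly sharp variant of the bound, and we show that the exact one fails.

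\sect{1. Introduction}
Tests of fit are usually compared through the numbers of observations that they need to attain a power $\beta$ at a level $\alpha$. Pitman's approach keeps $\alpha$ fixed. Bahadur's approach, and the intermediate one of Kallenberg (1983), let $\alpha$ tend to 0. For omnibus tests the Pitman efficiency depends on $\alpha$ and $\beta$ and is seldom computable, while the intermediate efficiency is often explicit; see Inglot et al.\ (2019). \'Cmiel et al.\ (2019) calculated the latter for several weighted statistics and found by simulation that it reflects well what happens at $\alpha=0.01$. Inglot (2026) made a related empirical study of the Pitman efficiency. The theoretical links between the approaches are limit theorems for regular statistics; cf.\ Wieand (1976), and Kallenberg and Koning (1995). They do not compare what can be achieved at two given levels.

The same question arises in minimax testing. The dependence of the optimal sample size, or of the separation radius, on the error probabilities has been studied for particular classes of alternatives, in many cases up to constant factors; see Baraud (2002), Ingster and Suslina (2003), Diakonikolas et al.\ (2018), and Kim (2026). The standard general device is to repeat a test on independent samples, and this loses a constant factor. The question also has a practical side. Benjamin et al.\ (2018) proposed to replace the level 0.05 by 0.005 and assessed the cost of this change for common parametric tests.

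The aim of the present paper is to give a sharp answer which is valid for all classes of alternatives at once. Let $\Phi$ be the standard normal distribution function and put
$$
D(\alpha,\beta)=\Phi^{-1}(\beta)-\Phi^{-1}(\alpha),\qquad 0<\alpha<\beta<1.
\eqno(1.1)
$$
The sample size of the one-sided $z$-test is proportional to $D^2(\alpha,\beta)$. We prove that, in the Gaussian shift experiment with a simple null hypothesis, the minimal sample size $s$ for an arbitrary set of alternatives satisfies
$$
\frac{s(\alpha',\beta')}{s(\alpha,\beta)}\le\frac{D^2(\alpha',\beta')}{D^2(\alpha,\beta)}\qquad\mbox{whenever}\quad\alpha'\le\alpha<\beta\le\beta'.
\eqno(1.2)
$$
Equality holds for a single alternative. Thus the most elementary testing problem is the one in which additional certainty is relatively the most expensive. For example, at power 0.8, passing from the level 0.05 to 0.005 never requires more than 89\% of additional observations.

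We obtain (1.2) from a stronger statement, which concerns an individual test and all alternatives simultaneously. Janssen (2000) showed that any omnibus test has to favor some directions at the expense of the others. Our result says that any such compromise, measured by the efficiency in each direction, remains available at all smaller levels and all larger powers. In particular, for optimal tests the intermediate efficiency is the supremum of the Pitman efficiencies.

The proof has two parts. To raise the power we combine the complete class theorem of Birnbaum (1955) with the inequality of Ehrhard (1983). Both ingredients are classical; see Fogarty (2026) for another recent statistical use of the second one. Lowering the level is the main step. We represent an arbitrary test as a $z$-test whose direction is chosen adaptively along a Brownian path, and then we shift the path in this direction. The normal quantile transform of the martingale of an event is known from stochastic proofs of Gaussian inequalities; cf.\ Barthe and Maurey (2000), Eldan (2015), and van Handel (2018). The principle that an adaptive shift of fixed energy is no easier to detect than a deterministic one underlies the composition theorems for Gaussian differential privacy of Smith and Thakurta (2022) and Koskela et al.\ (2022). To our knowledge, the resulting inequality for power functions and the bound (1.2) are new.

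The paper is organized as follows. Section 2 introduces the models. Section 3 contains the main inequality. Section 4 treats independent observations and explains the role of the tails of alternatives. Section 5 relates the Pitman and the intermediate efficiencies. Section 6 concerns composite null hypotheses, and Section 7 contains a discussion. The proofs are given in the Appendix.

\sect{2. Testing problem and the Gaussian experiment}
Let $X_1,\dots,X_n$ be independent observations with a common distribution $P$ on an arbitrary measurable space. We test
$$
\mathbb{H}_0: P=P_0\qquad\mbox{against}\qquad\mathbb{H}_1: P\in\cQ,
$$
where $P_0$ is given and $\cQ$ is a nonempty class of distributions. Tests may be randomized. By $N(\alpha,\beta;\cQ)$ we denote the smallest $n$ for which some test has size at most $\alpha$ and power at least $\beta$ at every $Q\in\cQ$. The infimum of the empty set is $\infty$.

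Next, let $H$ be a real Hilbert space. In the Gaussian shift experiment one observes a Gaussian process $W(h)$, $h\in H$, with mean $\la\theta,h\ra$ and covariance $\la h,h'\ra$, where $\theta\in H$ is unknown. We write $G_\theta$ for its law and $E_\theta$ for the expectation, so that
$$
dG_\theta/dG_0=\exp\{W(\theta)-\|\theta\|^2/2\}.
$$
For $H=\R^k$ this amounts to one observation from $N(\theta,I)$. This case includes the detection of sparse normal means. If $H$ consists of the square integrable functions on $(0,1)$ with integral 0, then one observes $B(t)+\int_0^t\theta(u)du$, where $B$ is a Brownian bridge. This is the limit of the empirical process under the densities $1+\theta/\sqrt n$, and so it is the experiment in which Pitman efficiencies of tests of uniformity are calculated.

The null hypothesis is $\theta=0$, and a sample of size $s$ corresponds to the parameter $\sqrt s\,\theta$. For nonempty $S\subset H$ let $s(\alpha,\beta;S)$ be the infimum of all $s>0$ for which some test $\phi$ satisfies
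$$
E_0\phi\le\alpha\qquad\mbox{and}\qquad E_{\sqrt s\theta}\,\phi\ge\beta\quad\mbox{for all}\;\;\theta\in S.
\eqno(2.1)
$$
If (2.1) can be met for some $s$, then it can be met for any larger one, since noise can be added to the data. The size of a test can always be raised to exactly $\alpha$ without any loss of power.

For a test $\phi$ with size in $(0,1)$ define
$$
d_\phi(\theta)=\Phi^{-1}(E_\theta\phi)-\Phi^{-1}(E_0\phi).
\eqno(2.2)
$$
For the $z$-test based on $W(h)$, $\|h\|=1$, we have $d_\phi(\theta)=\la\theta,h\ra$ at every level. By the Neyman-Pearson lemma, $d_\phi(\theta)\le\|\theta\|$ for all tests. If $\phi$ has size $\alpha$, $\beta>\alpha$ and $\|h\|=1$, then the Pitman efficiency of $\phi$ in the direction $h$, with respect to the Neyman-Pearson test, is
$$
e_\phi(\beta,h)=\frac{D^2(\alpha,\beta)}{\inf\{s>0: E_{\sqrt s h}\,\phi\ge\beta\}}\in[0,1].
\eqno(2.3)
$$

\sect{3. The main inequality}
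We start with the result on lowering the level. No regularity of the test is required.

\stat{Lemma 1}{Let $H=\R^k$, let $\phi$ be a test of size $\alpha\in(0,1)$, and let $0<\alpha'\le\alpha$. There exists a test $\psi$ of size $\alpha'$ such that $d_\psi(\theta)\ge d_\phi(\theta)$ for all $\theta\in\R^k$.}

The main result of the paper reads as follows.

\stat{Theorem 1}{Let $H$ be any real Hilbert space, let $\phi$ be a test of size $\alpha\in(0,1)$, and let $0<\alpha'\le\alpha$. There exists a test $\psi$ of size $\alpha'$ such that
$$
d_\psi(\lambda\theta)\ge\lambda\,d_\phi(\theta)\qquad\mbox{for all}\;\;\theta\in H\;\;\mbox{and all}\;\;\lambda\ge1.
\eqno(3.1)
$$}

Suppose that $\phi$ has power at least $\beta$ at $\theta$, that is, $d_\phi(\theta)\ge D(\alpha,\beta)$. For $\beta'\ge\beta$ take $\lambda=D(\alpha',\beta')/D(\alpha,\beta)\ge1$. Then (3.1) says that $\psi$ has power at least $\beta'$ at $\lambda\theta$. This proves the next two statements.

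\stat{Corollary 1}{For every $S\subset H$ and all $0<\alpha'\le\alpha<\beta\le\beta'<1$,
$$
s(\alpha',\beta';S)\le\frac{D^2(\alpha',\beta')}{D^2(\alpha,\beta)}\,s(\alpha,\beta;S).
\eqno(3.2)
$$}

\stat{Corollary 2}{The test $\psi$ of Theorem 1 satisfies $e_\psi(\beta',h)\ge e_\phi(\beta,h)$ for all unit vectors $h$ and all $\alpha<\beta\le\beta'<1$.}

\rem{1} If $S=\{\theta\}$ and $\theta\ne0$, then $s(\alpha,\beta;S)=D^2(\alpha,\beta)/\|\theta\|^2$. Hence (3.2) cannot be improved for any choice of $\alpha,\beta,\alpha',\beta'$. Starting from $(\alpha,\beta)=(0.05,0.8)$, the factor in (3.2) equals 1.62 for $(0.01,0.8)$, 1.89 for $(0.005,0.8)$, and 2.88 for $(0.005,0.95)$. For $\alpha'=\alpha\to0$ and fixed $\beta,\beta'$, the factor is $1+O(1/\sqrt{\log(1/\alpha)})$. There is no nontrivial reverse inequality. Indeed, if $S$ consists of $K$ orthonormal vectors, then $s(\alpha,\beta;S)\sim2\log K$ as $K\to\infty$ for all fixed $\alpha<\beta$; cf.\ Ingster and Suslina (2003).

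\medskip
Theorem 1 also bounds the price of combining tests which are sensitive to different departures, for instance to central ones and to those in the tails. Apply Corollary 2 to each of $K$ tests, with $\alpha'=\alpha/K$, and take the maximum of the resulting tests. Its size is at most $\alpha$, and we get the following.

\stat{Corollary 3}{For any tests $\phi_1,\dots,\phi_K$ of size $\alpha$ there is a test $\psi$ of size $\alpha$ such that, for all unit vectors $h$ and all $\beta\in(\alpha,1)$,
$$
e_\psi(\beta,h)\ge\frac{D^2(\alpha,\beta)}{D^2(\alpha/K,\beta)}\,\max_{j\le K}e_{\phi_j}(\beta,h).
$$}

For $K=3$, $\alpha=0.01$ and $\beta=0.8$ the factor is 0.79, whichever three tests are combined.

\sect{4. Independent observations}
We return to the sample $X_1,\dots,X_n$. Now $H$ is the space of functions in $L_2(P_0)$ with mean 0. We consider classes of alternatives that are local in the sense that $Q\ll P_0$ and
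$$
|dQ/dP_0-1|\le\eps\qquad\mbox{for all}\;\;Q\in\cQ.
\eqno(4.1)
$$
No smoothness, compactness or bound on the dimension is imposed. Therefore the minimal sample size can be much larger than $\eps^{-2}$, and local asymptotic normality is not sufficient for our purpose. We use the following comparison instead.

\stat{Lemma 2}{Fix $0<\alpha_0<\beta<1$. There are $C,\eps_0>0$, depending only on $\alpha_0$ and $\beta$, with the following property. Suppose that (4.1) holds with $\eps\le\eps_0$, and put $S=\{dQ/dP_0-1:Q\in\cQ\}$. Then, for every $\alpha\le\alpha_0$, the numbers $N(\alpha,\beta;\cQ)$ and $s(\alpha,\beta;S)$ are either both infinite or their ratio lies in $[1-C\sqrt\eps,\,1+C\sqrt\eps\,]$.}

Apply Lemma 2 at the powers $\beta$ and $\beta'$, and combine it with Corollary 1. This yields the next result.

\stat{Theorem 2}{Fix $0<\alpha<\beta\le\beta'<1$. There are $C,\eps_0>0$, depending only on $\alpha,\beta,\beta'$, such that for every $P_0$, every class $\cQ$ satisfying (4.1) with $\eps\le\eps_0$, and every $\alpha'\in(0,\alpha]$,
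$$
N(\alpha',\beta';\cQ)\le(1+C\sqrt\eps)\,\frac{D^2(\alpha',\beta')}{D^2(\alpha,\beta)}\,N(\alpha,\beta;\cQ).
\eqno(4.2)
$$}

The level $\alpha'$ may be arbitrarily small in comparison with $\eps$. So, (4.2) covers the Pitman, the intermediate and the local Bahadur regimes. It also applies to an individual test: take for $\cQ$ the set of all alternatives obeying (4.1) at which this test has power at least $\beta$. By Lemma 2, the factor in (4.2) is asymptotically attained by a single alternative.

\rem{2} At fixed levels, unbounded square integrable directions are allowed. Let $\cQ_\vartheta$ consist of the densities $1+\vartheta h$, where $h$ runs through a uniformly square integrable set. Suppose that $N(\alpha,\beta;\cQ_\vartheta)=O(\vartheta^{-2})$. Then
$$
\limsup_{\vartheta\to0}\frac{N(\alpha',\beta';\cQ_\vartheta)}{N(\alpha,\beta;\cQ_\vartheta)}\le\frac{D^2(\alpha',\beta')}{D^2(\alpha,\beta)}.
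$$
To see this, fix $\eps$ and replace $h$ by the centered version of $h{\bf 1}\{|h|\le\eps/(2\vartheta)\}$. The new densities satisfy (4.1) and differ from the old ones by $o(\vartheta^2)$ in total variation, uniformly in $h$. Hence the power of any test based on $O(\vartheta^{-2})$ observations changes by $o(1)$. It remains to apply Theorem 2 with the powers $\beta-\eta$ and $\beta'+\eta$, and to let first $\eps$ and then $\eta$ tend to 0.

\rem{3} Some restriction on the tails is necessary. Let $P_0$ be uniform on $(0,1)$, and contaminate it, with weight $\vartheta$, by the uniform distribution on $(0,\vartheta^2)$. For $n\sim c/\vartheta$ the power of the Neyman-Pearson test tends to $1-(1-\alpha)e^{-c}$. Thus the minimal sample size is equivalent to $\vartheta^{-1}\log\{(1-\alpha)/(1-\beta)\}$. At $\alpha=0.01$, raising the power from 0.5 to 0.9 multiplies it by 3.36, whereas the factor in (3.2) is 2.41.

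\sect{5. Pitman and intermediate efficiencies of the best test}
Let $V\subset H$ be a nonempty set of unit vectors, interpreted as the directions of interest. The best efficiency that one test can guarantee in all these directions is
$$
e_V(\alpha,\beta)=D^2(\alpha,\beta)/s(\alpha,\beta;V).
$$
Denote by $\rho_V$ the distance from 0 to the weak closure of $V$.

If $V\subset L_2(P_0)$ consists of uniformly bounded functions with mean 0, let $Q_{\vartheta,h}$ have the density $1+\vartheta h$, and put
$$
e_{V,\vartheta}(\alpha,\beta)=\frac{\sup_{h\in V}N(\alpha,\beta;\{Q_{\vartheta,h}\})}{N(\alpha,\beta;\{Q_{\vartheta,h}:h\in V\})}.
\eqno(5.1)
$$
The numerator refers to the Neyman-Pearson tests, which use the knowledge of $h$. The limit of (5.1), as $\vartheta\to0$, is the Pitman efficiency of the best test when $\alpha$ is fixed. It is the intermediate efficiency when $\alpha$ tends to 0 as well.

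\stat{Theorem 3}{{\rm(i)} The efficiency $e_V(\alpha,\beta)$ is nonincreasing in $\alpha$ and nondecreasing in $\beta$. For every $\beta\in(0,1)$,
$$
e_V(\alpha,\beta)\uparrow\rho_V^2\qquad\mbox{as}\;\;\alpha\downarrow0.
\eqno(5.2)
$$
{\rm(ii)} If $V$ is uniformly bounded, then $e_{V,\vartheta}(\alpha,\beta)\to e_V(\alpha,\beta)$ as $\vartheta\to0$, uniformly in $\alpha\le\alpha_0$, for any $\alpha_0<\beta$. Hence the intermediate efficiency of the best test exists for every rate at which the level tends to 0. It equals $\rho_V^2$ and is the supremum of the Pitman efficiencies over all levels and powers.}

\rem{4} It is known that the weak closure decides whether a bounded set of alternatives can be distinguished from the null hypothesis; cf.\ Burnashev (1979) and Ermakov (2017). The value of the limit in (5.2) is a quantitative form of this fact. The monotonicity and the uniformity rest on Theorem 1. For compact $V$ we have $\rho_V=1$. For $V=\{(h_0+h_j)/\sqrt2:j\ge1\}$, with orthonormal $h_0,h_1,\dots$, we have $\rho_V^2=1/2$.

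\sect{6. Composite null hypotheses}
Let $S_0,S_1\subset H$ be arbitrary nonempty sets. We say that $(\alpha,\beta)$ is {\it attainable at} $s$ if some test $\phi$ satisfies $E_{\sqrt s\theta}\,\phi\le\alpha$ on $S_0$ and $E_{\sqrt s\theta}\,\phi\ge\beta$ on $S_1$. In this generality (3.2) holds after the new error probabilities are added to the old ones.

\stat{Theorem 4}{Let $\alpha,\beta,\alpha',\beta'\in(0,1)$ satisfy $\alpha+\alpha'<\beta+\beta'-1$. If $(\alpha,\beta)$ is attainable at $s$, then $(\alpha',\beta')$ is attainable at
$$
\frac{D^2(\alpha',\beta')}{D^2(\alpha+\alpha',\,\beta+\beta'-1)}\;s.
\eqno(6.1)
$$}

The ratio of the factors in (6.1) and (3.2) tends to 1 when $\alpha'\to0$ and $\beta'\to1$. It also tends to 1 when $\alpha'\le\alpha\to0$ and the powers are fixed. For the change from $(0.05,0.8)$ to $(0.005,0.95)$ the factor is 3.45, to be compared with 2.88. The proof uses Gaussian isoperimetry together with the Lipschitz property of smoothed tests, which is known from Bakry and Ledoux (1996) and from the work on randomized smoothing; cf.\ Cohen et al.\ (2019).

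One might expect that the correction in (6.1) can be removed. This is not so, already in the plane.

\stat{Theorem 5}{Fix $\alpha\in(0,1)$. For every $\lambda>1$ outside a countable set there exist $S_0,S_1\subset\R^2$ and $\alpha<\beta<\beta'<1$, with $D(\alpha,\beta')=\lambda D(\alpha,\beta)$, such that $(\alpha,\beta)$ is attainable at $1$ but $(\alpha,\beta')$ is not attainable at $\lambda^2$.}

The obstruction is that power functions are entire. In the example, a power function which equals $\alpha$ on the boundary of $S_0$ has to equal $\alpha$ also at some non-real points. Such arguments go back to the study of similar tests by Linnik (1968).

\sect{7. Discussion}
For a simple null hypothesis and local alternatives, the above results give an ordering between the fixed-level and the intermediate theories. What is possible at a conventional level is possible at all smaller levels, with no loss of efficiency in any direction. Conversely, an upper bound on the efficiency of all tests, obtained by moderate deviation arguments, is valid at every fixed level and power. Moreover, the minimal sample size at one pair $(\alpha,\beta)$ gives an explicit bound at all more demanding pairs, with no further analysis of the class of alternatives.

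These statements concern the best tests. The test $\psi$ in Theorem 1 is in general not obtained by changing the critical value of the statistic that defines $\phi$. We do not claim that the efficiency of a given statistic, such as the Kolmogorov-Smirnov one, is monotone in the level.

Two questions remain open. The example in Theorem 5 uses powers close to the level, and we do not know whether (3.2) can fail for a composite null hypothesis when the power is large. Next, by Remark 3, the normal quantile function does not give the right scale for arbitrary tails. It would be interesting to find a sharp counterpart of (3.2) for the heavy-tailed contaminations considered by \'Cmiel et al.\ (2019) and Inglot (2019).

\sect{Appendix: Proofs}
We shall repeatedly use the following standard reduction. In each experiment considered below, all distributions are absolutely continuous with respect to one probability measure. The set of tests is weak$^*$ compact in the corresponding space $L_\infty$, and the power at any alternative is weak$^*$ continuous. Hence a family of non-strict constraints on the power function can be met as soon as each finite subfamily can. In the Gaussian experiment, finitely many parameters span a finite-dimensional subspace, and the restriction of $W$ to it is sufficient for the parameters from this subspace. After conditioning we may then assume that $H=\R^k$.

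\app{A.1. Proof of Lemma 1}
Let $Y_t$, $0\le t\le1$, be a standard Brownian motion in $\R^{k+1}$ under a measure $\mathbb P$, with its natural filtration ${\cal F}_t$. Identify $\theta\in\R^k$ with $(\theta,0)$. Under
$$
d\mathbb P_\theta=\exp\{\la\theta,Y_1\ra-\|\theta\|^2/2\}\,d\mathbb P
$$
the process $Y_t-\theta t$ is a Brownian motion. The last coordinate serves for randomization. Writing $Y_1=(Y',Y'')\in\R^k\times\R$, we put $A=\{\Phi(Y'')<\phi(Y')\}$. Then $\mathbb P_\theta(A)=E_\theta\phi$.

\medskip\noindent{\bf Step 1: a representation of $A$.} For $t<1$ we have $\mathbb P(A|{\cal F}_t)=m(t,Y_t)$, where $m$ is smooth, takes values in $(0,1)$, and satisfies $\partial_tm+\frac12\Delta m=0$. Thus $v=\Phi^{-1}(m)$ satisfies $\partial_tv+\frac12\Delta v=\frac12v\|\nabla v\|^2$. Set $U_t=v(t,Y_t)$ and $\eta_t=\nabla v(t,Y_t)$. By It\^o's formula,
$$
dU_t=\la\eta_t,dY_t\ra+\tfrac12U_t\|\eta_t\|^2dt,\qquad U_0=\Phi^{-1}(\alpha).
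$$
Define $R_t=\exp\{-\frac12\int_0^t\|\eta_u\|^2du\}$ and $h_t=R_t\eta_t$. Then, for $t<1$,
$$
R_tU_t=\Phi^{-1}(\alpha)+\int_0^t\la h_u,dY_u\ra,\qquad\int_0^t\|h_u\|^2du=1-R_t^2.
\eqno(A.1)
$$
The martingale in (A.1) is bounded in $L_2$, so it has a finite limit as $t\to1$. On the other hand, $m(t,Y_t)\to{\bf 1}_A$ almost surely. Hence $U_t\to+\infty$ on $A$ and $U_t\to-\infty$ outside $A$. It follows that $R_t\to0$, that is,
$$
\int_0^1\|h_u\|^2du=1\quad\mbox{almost surely}.
\eqno(A.2)
$$
Put
$$
\xi=\int_0^1\la h_u,dY_u\ra,\qquad g=\int_0^1h_u\,du,\qquad\xi_\theta=\xi-\la\theta,g\ra.
$$
Under $\mathbb P_\theta$, the variable $\xi_\theta$ is the integral of $h$ with respect to the Brownian motion $Y_t-\theta t$. Since $\mathbb P_\theta$ is equivalent to $\mathbb P$, (A.2) holds under $\mathbb P_\theta$ too. A continuous martingale starting from 0, whose quadratic variation at the terminal time equals 1, has a standard normal terminal value. Therefore
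$$
\xi_\theta\sim N(0,1)\quad\mbox{under}\;\;\mathbb P_\theta,\quad\mbox{for every}\;\;\theta.
\eqno(A.3)
$$
Comparing the signs in (A.1), we also get
$$
A=\{\xi>-\Phi^{-1}(\alpha)\}\quad\mbox{almost surely}.
\eqno(A.4)
$$

\medskip\noindent{\bf Step 2: the new test.} Let $\delta=\Phi^{-1}(\alpha)-\Phi^{-1}(\alpha')\ge0$ and
$$
d\widetilde{\mathbb P}=\exp\{-\delta\xi-\delta^2/2\}\,d\mathbb P,\qquad X=Y_1+\delta g.
$$
By (A.2) and Girsanov's theorem, $Y_t+\delta\int_0^th_udu$ is a Brownian motion under $\widetilde{\mathbb P}$. In particular, $X\sim N(0,I)$ under $\widetilde{\mathbb P}$. Define the test $\psi(x)=\widetilde{\mathbb P}(A|X=x)$ on $\R^{k+1}$. Its power is
$$
E_\theta\psi=\int_Ae^{\la\theta,X\ra-\|\theta\|^2/2}\,d\widetilde{\mathbb P}
=\int_Ae^{-\delta\xi-\delta^2/2+\delta\la\theta,g\ra}\,d\mathbb P_\theta
=\int_Ae^{-\delta\xi_\theta-\delta^2/2}\,d\mathbb P_\theta.
$$
Let $p=\mathbb P_\theta(A)=E_\theta\phi$. The last integrand is nonincreasing in $\xi_\theta$. By (A.3), among all events of $\mathbb P_\theta$-probability $p$, its integral is the smallest over $\{\xi_\theta>-\Phi^{-1}(p)\}$. Consequently,
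$$
E_\theta\psi\ge\Phi\bigl(\Phi^{-1}(E_\theta\phi)-\delta\bigr).
\eqno(A.5)
$$
For $\theta=0$, (A.4) shows that equality holds in (A.5). Thus $\psi$ has size $\alpha'$, and (A.5) means that $d_\psi\ge d_\phi$. Integrating out the last coordinate, we obtain a test on $\R^k$ with the same power function.\hfill$\Box$

\app{A.2. Proof of Theorem 1}
By the above reduction, it suffices to find a test of size $\alpha'$ which satisfies (3.1) for all $\lambda\ge1$ and all $\theta$ in a finite set $\Theta\subset\R^k\setminus\{0\}$. Let $\psi_1$ be the test given by Lemma 1.

First we replace $\psi_1$ by a test with a convex acceptance region, as in Birnbaum (1955). Consider the game in which one player chooses a test $\psi$ of size $\alpha'$, the other chooses a probability vector $\pi$ on $\Theta$, and the payoff is $\sum_\theta\pi_\theta(E_\theta\psi-E_\theta\psi_1)$. Both sets of strategies are convex and compact, and the payoff is continuous and affine in each argument. So, there is a saddle point $(\psi,\pi)$. The value of the game is nonnegative, because $\psi_1$ is available. Hence
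$$
d_\psi(\theta)\ge d_{\psi_1}(\theta)\ge d_\phi(\theta),\qquad\theta\in\Theta.
\eqno(A.6)
$$
Moreover, $\psi$ is most powerful against the mixture with the likelihood ratio
$$
L(x)=\sum_{\theta\in\Theta}\pi_\theta\exp\{\la\theta,x\ra-\|\theta\|^2/2\}.
$$
This function is convex, analytic and non-constant, so each set $\{L=c\}$ is Lebesgue null. By the Neyman-Pearson lemma, $\psi$ is almost everywhere the indicator of the complement of a closed convex set $C=\{L\le c\}$.

Ehrhard's (1983) inequality states that, for the standard Gaussian measure $\gamma$, nonempty convex sets $C_0,C_1$ and $t\in[0,1]$,
$$
\Phi^{-1}\bigl(\gamma((1-t)C_0+tC_1)\bigr)\ge(1-t)\Phi^{-1}(\gamma(C_0))+t\,\Phi^{-1}(\gamma(C_1)).
$$
Applied to translates of $C$, it shows that $\Phi^{-1}(E_\theta\psi)=-\Phi^{-1}(\gamma(C-\theta))$ is convex in $\theta$. Thus $d_\psi$ is convex and $d_\psi(0)=0$, which gives $d_\psi(\lambda\theta)\ge\lambda d_\psi(\theta)$ for $\lambda\ge1$. Together with (A.6), this proves (3.1).\hfill$\Box$

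\app{A.3. Proof of Lemma 2}
Put $\omega=\sqrt\eps$ and assume that $\omega\le1/2$. Fix $\alpha$. Denote by $b_n$, $p_t$ and $g_s$ the maximin powers at the level $\alpha$ in three problems: for $n$ observations; for a Poisson number of observations with mean $t$; and in the Gaussian experiment with the alternatives $\sqrt s\,S$. Each is nondecreasing in its index. By compactness, the minimax theorem and the Neyman-Pearson lemma, each is attained and equals
$$
\inf_\pi\,\inf_{c>0}\,\{c\alpha+E(\Lambda-c)_+\}.
\eqno(A.7)
$$
Here $\pi$ runs through finitely supported priors, $\Lambda$ is the $\pi$-mixture of the likelihood ratios, and the expectation is taken under the null hypothesis.

\medskip\noindent{\bf Step 1: the Poisson and the Gaussian experiments.} We interpolate between the two, in the spirit of Lindeberg's method. Fix $c>0$ and a prior $\pi$ on $a_1,\dots,a_m\in S$. Take independently $X_1,X_2,\dots$ with the law $P_0$, a Poisson process $\nu_t$ of rate 1, and a Brownian motion $(B_j(s))_{j\le m}$ with the covariances $s\la a_i,a_j\ra$. Set
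$$
\Lambda_j=e^{B_j(s)-s\|a_j\|^2/2}\prod_{i\le\nu_t}(1+a_j(X_i)),\qquad\Lambda=\sum_j\pi_j\Lambda_j,\qquad\bar a=\sum_j\frac{\pi_j\Lambda_j}{\Lambda}\,a_j.
$$
Then $E\Lambda=1$, $|\bar a|\le\eps$ and $\int\bar a\,dP_0=0$. For $s=0$ and for $t=0$, $\Lambda$ is the variable in (A.7) for the Poisson and for the Gaussian experiment, respectively.

Let $T$ have the density $e^{-|y|}/2$, and put $F(x)=E(x-ce^{\omega T})_+$ for $x>0$. The function $y\mapsto(x-ce^y)_+$ is Lipschitz with constant $x$. Therefore
$$
|F(x)-(x-c)_+|\le\omega x.
\eqno(A.8)
$$
Next, $0\le F'\le1$ and $F''(x)=(2\omega x)^{-1}\exp\{-|\log(x/c)|/\omega\}$. For $|y|\le\eps$ this gives
$$
|\log F''(x(1+y))-\log F''(x)|\le2\eps(1+1/\omega)\le4\omega.
\eqno(A.9)
$$
Define $J(t,s)=EF(\Lambda)$. It\^o's formula in $s$, and the formula for the generator of a jump process in $t$, yield
$$
\partial_sJ=\tfrac12E\Bigl[\Lambda^2F''(\Lambda)\int\bar a^2dP_0\Bigr],
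$$
$$
\partial_tJ=E\int\bigl[F(\Lambda(1+\bar a))-F(\Lambda)-F'(\Lambda)\Lambda\bar a\bigr]\,dP_0.
$$
The linear term could be subtracted because $\int\bar a\,dP_0=0$. Both integrands are bounded by a multiple of $\Lambda$, so both derivatives are continuous in $(t,s)$. By Taylor's formula and (A.9),
$$
e^{-4\omega}\partial_sJ\le\partial_tJ\le e^{4\omega}\partial_sJ.
$$
Integration along line segments gives $J(t,0)\le J(0,e^{4\omega}t)$ and $J(0,s)\le J(e^{4\omega}s,0)$. In view of (A.7) and (A.8), we obtain
$$
p_t\le g_{e^{4\omega}t}+2\omega,\qquad g_s\le p_{e^{4\omega}s}+2\omega.
\eqno(A.10)
$$

\medskip\noindent{\bf Step 2: a fixed number of observations.} Let $n\ge\eps^{-3/2}$. By Chebyshev's inequality, $\Pr(\nu_{(1+\omega)n}<n)\le2\omega$ and $\Pr(\nu_{(1-\omega)n}>n)\le\omega$. A test for one sampling scheme can be run under the other one, if we accept $\mathbb H_0$ whenever there are too few observations. This does not increase the size. Hence $b_n\le p_{(1+\omega)n}+2\omega$ and $p_{(1-\omega)n}\le b_n+\omega$. With (A.10), it follows that
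$$
g_{e^{-6\omega}n}-4\omega\le b_n\le g_{e^{6\omega}n}+4\omega.
\eqno(A.11)
$$

\medskip\noindent{\bf Step 3: sample sizes.} Write $N=N(\alpha,\beta;\cQ)$, $s_0=s(\alpha,\beta;S)$ and $s_\pm=s(\alpha,\beta\pm4\omega;S)$. Below, $c_1,C_1$ and the required smallness of $\eps$ depend only on $\alpha_0$ and $\beta$. Since $\|a\|\le\eps$ on $S$, the Neyman-Pearson lemma gives
$$
s_+\ge s_0\ge s_-\ge D^2(\alpha_0,\beta-4\omega)/\eps^2\ge c_1\eps^{-2}.
$$
For small $\eps$ this exceeds $e^{6\omega}\lceil\eps^{-3/2}\rceil$. The left inequality in (A.11) now shows that $N\le e^{6\omega}s_++1$. If $N<\infty$, then the right one, used with $n=\max\{N,\lceil\eps^{-3/2}\rceil\}$, shows that $s_-\le e^{6\omega}n$. This forces $n=N$. Thus
$$
e^{-6\omega}s_-\le N\le e^{6\omega}s_++1.
$$
Finally, $D(\alpha,\beta\pm4\omega)/D(\alpha,\beta)=1+O(\omega)$ uniformly in $\alpha\le\alpha_0$. By Corollary 1, $s_+\le(1+C_1\omega)s_0$ and $s_0\le(1+C_1\omega)s_-$. This completes the proof.\hfill$\Box$

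\app{A.4. Proof of Theorem 3}
(i) The monotonicity is a restatement of Corollary 1. Let $\overline V$ be the weak closure of $V$. It is weakly compact.

Any test $\phi$ is a limit in $L_2(G_0)$ of tests $\phi_j$ that depend on finitely many values of $W$. The power functions of the $\phi_j$ are weakly continuous, and
$$
|E_\theta\phi-E_\theta\phi_j|\le e^{\|\theta\|^2/2}\{E_0(\phi-\phi_j)^2\}^{1/2}.
$$
Hence $\theta\mapsto E_\theta\phi$ is weakly continuous on bounded sets. So, if (2.1) holds for $V$, then it holds for $\overline V$. The Neyman-Pearson lemma gives $\sqrt s\|v\|\ge D(\alpha,\beta)$ for all $v\in\overline V$. This proves that $e_V(\alpha,\beta)\le\rho_V^2$.

Conversely, let $0<\rho<\rho_V$. The weakly open sets $\{v:\la v,u\ra>\rho\}$, $\|u\|=1$, cover $\overline V$. Choose a finite subcover, given by $u_1,\dots,u_K$. The test which rejects when $\max_jW(u_j)>\Phi^{-1}(1-\alpha/K)$ has size at most $\alpha$. Its power on $\sqrt s\,V$ is at least $\beta$ if $\sqrt s\rho\ge D(\alpha/K,\beta)$. Therefore
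$$
e_V(\alpha,\beta)\ge\rho^2D^2(\alpha,\beta)/D^2(\alpha/K,\beta)\to\rho^2\qquad\mbox{as}\;\;\alpha\to0,
$$
and (5.2) follows.

(ii) Apply Lemma 2, with $\eps=\vartheta\sup_{h\in V}\|h\|_\infty$, to the whole class and to each of its elements. Uniformly in $\alpha\le\alpha_0$, the numerator in (5.1) is $(1+O(\sqrt\vartheta))D^2(\alpha,\beta)/\vartheta^2$ and the denominator is $(1+O(\sqrt\vartheta))s(\alpha,\beta;V)/\vartheta^2$. Since $e_V\le1$, the convergence is uniform. The remaining claims follow from (i).\hfill$\Box$

\app{A.5. Proof of Theorem 4}
We may assume that $s=1$ and $H=\R^k$. Let $\phi$ attain $(\alpha,\beta)$. Put
$$
a'=-\Phi^{-1}(\alpha'),\quad b'=\Phi^{-1}(\beta'),\quad a^*=-\Phi^{-1}(\alpha+\alpha'),\quad b^*=\Phi^{-1}(\beta+\beta'-1).
$$
The factor in (6.1) is $\lambda^2$, where $\lambda=(a'+b')/(a^*+b^*)>1$. Let $\ell=(\lambda^2-1)^{-1/2}$, so that $\sqrt{1+\ell^2}=\lambda\ell$. With a standard normal vector $Z$, define
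$$
u(y)=\Phi^{-1}\bigl(E\phi(y/\lambda+\sqrt{1-\lambda^{-2}}\,Z)\bigr),\qquad\kappa=\ell(a'-\lambda a^*)=\ell(\lambda b^*-b').
$$
The Neyman-Pearson lemma shows that $u$ is Lipschitz with constant $\ell$. If $Y\sim N(\lambda\theta,I)$, then $E\Phi(u(Y))=E_\theta\phi$. We claim that the test ${\bf 1}\{u(Y)\ge\kappa\}$ attains $(\alpha',\beta')$.

Suppose that $\Pr(u(Y)\ge\kappa)\ge\alpha'=\Phi(-a')$. By the Gaussian isoperimetric inequality of Borell (1975) and Sudakov and Tsirelson (1978), the closed $t$-neighborhood of a set of standard Gaussian measure at least $\Phi(x)$ has measure at least $\Phi(x+t)$. Hence
$$
\Pr(u(Y)\ge\kappa-\ell t)\ge\Phi(t-a'),\qquad t\ge0.
$$
That is, $u(Y)$ is stochastically at least as large as $\kappa+\ell\min\{Z_1-a',0\}$. It follows that
$$
E_\theta\phi>E\Phi(\kappa+\ell(Z_1-a'))-\Pr(Z_1>a')=\Phi\Bigl(\frac{\kappa-\ell a'}{\lambda\ell}\Bigr)-\alpha'=\Phi(-a^*)-\alpha'=\alpha.
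$$
So, $\theta\notin S_0$. The same argument, applied to $1-\phi$, $-u$, $-\kappa$, $b'$ and $b^*$, shows that $\Pr(u(Y)\le\kappa)\ge1-\beta'$ implies $E_\theta\phi<\beta$, and then $\theta\notin S_1$. This proves the claim.\hfill$\Box$

\app{A.6. Proof of Theorem 5}
Put $z=\Phi^{-1}(1-\alpha)$ and $K(w)=\Phi(w-z)-\alpha$. This is an entire function of order at most 2, with a simple zero at 0. It has another zero $\zeta\in\mathbb C$. Otherwise, by Hadamard's theorem, $K(w)=we^{q(w)}$ with a polynomial $q$, and $K$ could not tend to $1-\alpha$ along the positive half-line. Fix $\lambda>1$ with $K(\lambda\zeta)\ne0$. This excludes only countably many values.

Let $c=\min\{\alpha,1-\alpha\}$. For $\eta\in(0,1)$ consider the test
$$
\phi(x)=(1-\eta){\bf 1}\{x_1>z\}+\eta(\alpha+c\cos x_2).
$$
With $\mu=\eta ce^{-1/2}/(1-\eta)$ we have
$$
f(\theta):=E_\theta\phi-\alpha=(1-\eta)\{K(\theta_1)+\mu\cos\theta_2\}.
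$$
For small $a>0$ put
$$
S_0=\{f\le0\},\quad S_1=\{f\ge K(a)\},\quad\beta=\alpha+K(a),\quad\beta'=\alpha+K(\lambda a).
$$
Then $D(\alpha,\beta)=a$, $D(\alpha,\beta')=\lambda a$, and $(\alpha,\beta)$ is attainable at 1. Suppose, contrary to the assertion, that for all small $\eta$ and $a$ some test $\psi$ attains $(\alpha,\beta')$ at $\lambda^2$.

With any test $\psi$ we associate $\Gamma(\theta)=E_{\lambda\theta}\psi-\alpha$. The Gaussian integral extends $\Gamma$ to an entire function on $\mathbb C^2$, with $|\Gamma(w)|\le1+\exp\{\lambda^2\|{\rm Im}\,w\|^2/2\}$. Therefore weak$^*$ convergence of a sequence of tests implies locally uniform convergence of the functions $\Gamma$ and of their derivatives.

\medskip\noindent{\bf Step 1: $a\to0$.} Fix $\eta$, and pass to a weak$^*$ limit $\psi_\eta$ along a sequence $a\to0$. Its function $\Gamma_\eta$ is nonpositive on $\{f\le0\}$ and nonnegative on $\{f>0\}$. Since $\partial_1f>0$, we get
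$$
\Gamma_\eta=0\quad\mbox{on}\quad\{\theta\in\R^2:K(\theta_1)+\mu\cos\theta_2=0\}.
\eqno(A.12)
$$
Let $\theta^o=(0,\pi/2)\in S_0$, and define $t_a$ by $(1-\eta)K(t_a)=K(a)$. Then $(t_a,\pi/2)\in S_1$ and $t_a\sim a/(1-\eta)$. Before the passage to the limit we had $\Gamma(t_a,\pi/2)-\Gamma(\theta^o)\ge K(\lambda a)$. Hence
$$
\Gamma_\eta(\theta^o)=0,\qquad\partial_1\Gamma_\eta(\theta^o)\ge\lambda(1-\eta)K'(0).
\eqno(A.13)
$$

\medskip\noindent{\bf Step 2: analytic continuation.} Choose a path $w_1(t)$, $0\le t\le1$, from 0 to $\zeta$, which avoids the discrete set $\{K=\pm\mu\}$. The cosine is a covering of $\mathbb C\setminus\{-1,1\}$ by $\mathbb C\setminus\pi\mathbb Z$. So, there is a path $w_2(t)$ with
$$
\cos w_2(t)=-K(w_1(t))/\mu,\qquad w_2(1)=\pi/2.
$$
Along these paths $w_2$ is locally a holomorphic function of $w_1$, and the local branches are analytic continuations of each other. The point $w_2(0)$ is a zero of the cosine, hence it is real, and the initial branch is real for real $w_1$ near 0. By (A.12), $\Gamma_\eta(w_1,w_2(w_1))$ vanishes for such $w_1$. By the identity theorem it vanishes along the whole path. In particular,
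$$
\Gamma_\eta(\zeta,\pi/2)=0.
\eqno(A.14)
$$

\medskip\noindent{\bf Step 3: $\eta\to0$.} Let $\psi_0$ be a weak$^*$ limit of $\psi_\eta$ along a sequence $\eta\to0$, and let $\Gamma_0$ be its function. For $X\sim N(\lambda\theta^o,I)$ the first coordinate $X_1$ is standard normal, and (A.13) gives
$$
E\psi_0(X)=\alpha,\qquad E[X_1\psi_0(X)]\ge K'(0)=E[X_1{\bf 1}\{X_1>z\}].
$$
By the Neyman-Pearson lemma, $\psi_0(x)={\bf 1}\{x_1>z\}$ almost everywhere. Thus $\Gamma_0(w)=K(\lambda w_1)$. Now (A.14) yields $K(\lambda\zeta)=0$, which contradicts the choice of $\lambda$.\hfill$\Box$

\end{document}
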